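\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\T}{\mathbb T}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}
\newcommand{\dd}{\mathfrak d}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\Div}{\operatorname{div}}

\begin{document}

\title[The Vlasov--Poisson--Lorentz system]{Damping by pitch-angle scattering:
relaxation of the Vlasov--Poisson--Lorentz system with large data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the Vlasov--Poisson--Lorentz system on $\T^3$, which describes
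electrons that move in their own electric field and scatter off fixed ions at
the Coulomb frequency. The collisions turn the velocity and leave the speed
unchanged, so that every homogeneous isotropic distribution is a steady state.
We prove that the electric field of every bounded weak solution of finite
energy is square integrable over the whole time axis, and that the solution
converges weakly to a single homogeneous isotropic state. The data may be
arbitrarily large and rough, and no monotonicity or Penrose condition is
needed. We also show that the damping is slow: if the initial distribution is
inhomogeneous at zero velocity, the $L^p$ norm of the field, $p>7/2$, cannot be
$o(t^{-3/5})$. The proof recovers dissipation for the field from the angular
dissipation of the particles. It combines a screening identity, valid far from
equilibrium, with a weighted estimate for slow electrons and an averaging
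estimate for fast ones.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and main results}

\subsection{The model}
The electrons of a fully ionised plasma collide with each other and with the
ions. When the ions have a large charge $Z$, collisions of the second kind are
more frequent by a factor of order $Z$. Since the ions are heavy, they deflect
an electron without changing its energy, to leading order. Keeping only these
collisions gives the \emph{Lorentz plasma}, a basic model in the theory of
electric and thermal conduction \cite{Lorentz,LifPit,SpitzerHarm}. With a
uniform ion background and in the electrostatic approximation, the electron
distribution $f=f(t,x,v)\geq0$ solves
\begin{equation}\label{VPL}
\left\{
\begin{aligned}
&\partial_tf+v\cdot\nabla_xf+E\cdot\nabla_vf
 =\nu_0\Div_v\Big(\frac{|v|^2I-v\otimes v}{|v|^3}\nabla_vf\Big),\\
&E=-\nabla\phi,\qquad -\Delta\phi=\rho-1,\qquad \rho=\int_{\R^3}f\,dv,\\
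&f|_{t=0}=f_0 .
\end{aligned}\right.
\end{equation}
Here $t>0$, $x\in\T^3=(\R/2\pi\mathbb Z)^3$, $v\in\R^3$, and $\nu_0>0$ is a
constant. In polar coordinates $v=r\omega$, $\omega\in\Sp$, the collision term
is
\[
\nu(r)\Delta_\omega f,\qquad \nu(r):=\nu_0r^{-3},
\]
where $\Delta_\omega$ is the Laplacian of the unit sphere. This operator is
known as the Lorentz, pitch-angle scattering or linear Landau operator. For its
relation to particle systems see \cite{DesRic,NSV}, and for the small electron
mass limit of the two-species Landau system see \cite{FlynnGuo}.

\subsection{The problem, and why the entropy does not settle it}
We ask whether an arbitrary solution of \eqref{VPL} comes to rest, that is,
whether $E$ tends to zero and $f$ has a limit as $t\to\infty$. The only source
of irreversibility is the entropy production
\begin{equation}\label{def-D}
D(t):=\iint\nu\,\frac{|\nabla_\omega f|^2}{f}\,dx\,dv,
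\end{equation}
which is integrable in time. Three features of \eqref{VPL} separate this fact
from an answer.

\emph{(i) The steady states form an infinite-dimensional family.}
Every $F(|v|)\geq0$ of unit mass solves \eqref{VPL} with $E=0$. Mass and energy
therefore cannot identify the limit.

\emph{(ii) The distribution of speeds is driven by an undamped quantity.}
For a function $g$ of the speed,
\begin{equation}\label{drift}
\frac{d}{dt}\iint f\,g(r)\,dx\,dv
=\int E\cdot\Big(\int f\,g'(r)\,\omega\,dv\Big)dx .
\end{equation}
The inner integral is controlled by $D^{1/2}$, and so it is square integrable
in time. But $D$ does not involve $E$. Even if $E(t)\to0$, the solution might
drift along the family of steady states forever. To exclude this we need $E$
itself to be square integrable in time.

\emph{(iii) The relaxation degenerates at both ends of the velocity range.}
Slow electrons collide so often that they hardly move. Fast electrons hardly
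collide, and for large data the only available uniform bound on their number is
the one given by the energy.

\subsection{Known results}
We group the earlier work by the type of collision term.

\medskip
\noindent\textbf{No collisions.}
For $\nu_0=0$, Mouhot and Villani \cite{MV} proved Landau damping for small
analytic perturbations of linearly stable homogeneous equilibria. The theory
now covers Gevrey classes up to the critical one \cite{BMM,GNR,IPWW}. Some
smallness and regularity are necessary: the waves of Bernstein, Greene and
Kruskal \cite{BGK} are not damped, and Lin and Zeng \cite{LinZeng} found such
waves arbitrarily close to homogeneous equilibria in low Sobolev norms.

\medskip
\noindent\textbf{Collisions that select a Maxwellian.}
Guo \cite{Guo} proved the stability of the Maxwellian for the
Vlasov--Poisson--Landau system on $\T^3$. The weakly collisional regime was
treated by Bedrossian \cite{Bed}, Chaturvedi, Luk and Nguyen \cite{CLN} and
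Bedrossian, Zhao and Zi \cite{BZZ}, and the optimality of the Sobolev threshold
was recently shown by Zhao and Zi \cite{ZhaoZi}. These results are perturbative.
For large data, Desvillettes and Dolbeault \cite{DesDol} and Bouchut and
Dolbeault \cite{BouDol} described the large-time behaviour of the
Vlasov--Poisson--Boltzmann and Vlasov--Poisson--Fokker--Planck systems by
entropy and compactness arguments. In these models the collisions leave only
Maxwellian candidates for the limit.

\medskip
\noindent\textbf{Elastic collisions.}
Collision operators that preserve the energy of each particle are standard in
semiconductor theory. Their diffusion limit is the spherical harmonics expansion
(SHE) model; see Ben Abdallah and Degond \cite{BADeg}. The works closest to ours
are the following two. Ben Abdallah and Dolbeault \cite{BADol} developed a
relative entropy method for Vlasov--Poisson systems with collisions in bounded
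domains, and obtained convergence in certain cases where incoming boundary data
determine a reference state. Ha\v skovec, Masmoudi, Schmeiser and Tayeb
\cite{HMST} constructed periodic weak solutions of the SHE--Poisson system, and
proved convergence to equilibrium for the one-dimensional Dirichlet problem with
well-prepared boundary data. On the torus no reference state is supplied by a
boundary. We know of no earlier proof that solutions of \eqref{VPL} converge,
even for data close to a steady state.

\subsection{Notation}
The measure $dx$ on $\T^3$ has total mass one, and $\|\cdot\|_p$ is the norm of
$L^p(\T^3)$. We write $L^2_TX$ for $L^2(0,T;X)$, and we omit $dx\,dv$ in
integrals $\iint$ over $\T^3\times\R^3$. The mean of $g$ over the sphere
$\{|v|=r\}$ is $\av g$, and $\nabla_\omega$, $\Div_\omega$ are the gradient and
divergence of $\Sp$. We fix a smooth nonincreasing function $\chi$ with $\chi=1$
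on $[0,1]$ and $\chi=0$ on $[2,\infty)$, and we put
\[
\mathcal S_V:=\{V\le|v|\le4V\},\qquad
\Lambda_K:=\{k\in\mathbb Z^3:K\le|k|<2K\}.
\]
The projection onto the Fourier modes in $\Lambda_K$ is $P_K$. Unless we say
otherwise, $C$ and the constants implied by $\lesssim$ depend only on $\nu_0$
and on the numbers $M,\mathcal E$ in \eqref{bounds}. A constant $C_R$ may also
depend on $R$.

\subsection{Main results}
The initial data are only assumed to satisfy
\begin{equation}\label{data}
0\le f_0\in L^\infty(\T^3\times\R^3),\qquad \iint f_0=1,\qquad
\iint|v|^2f_0<\infty .
\end{equation}

\begin{definition}\label{def-weak}
A \emph{weak solution} of \eqref{VPL} is a weakly continuous map
$f:[0,\infty)\to L^2(\T^3\times\R^3)$ with $f(0)=f_0$ and the following
properties. For some constants $M,\mathcal E$ and all $t\geq0$,
\begin{equation}\label{bounds}
0\le f(t)\le M,\qquad \iint f(t)=1,\qquad \iint|v|^2f(t)\le\mathcal E .
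\end{equation}
Moreover
$\nabla_\omega f\in L^2_{\rm loc}([0,\infty)\times\T^3\times(\R^3\setminus\{0\}))$,
and, with $E$ given by \eqref{VPL},
\begin{equation}\label{weak}
\Big[\iint f\psi\Big]_{t=0}^{t=T}
=\int_0^T\!\!\iint\Big(f\,(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)\psi
-\nu\,\nabla_\omega f\cdot\nabla_\omega\psi\Big)dt
\end{equation}
for all $T>0$ and all smooth $\psi$ with compact support in
$[0,\infty)\times\T^3\times(\R^3\setminus\{0\})$.
\end{definition}

\begin{theorem}\label{thm1}
Let $\nu_0>0$ and let $f_0$ satisfy \eqref{data}. Then \eqref{VPL} has a weak
solution with $M=\|f_0\|_{L^\infty}$ and
$\mathcal E=\iint|v|^2f_0+\|E(0)\|_2^2$. Every weak solution satisfies
\begin{equation}\label{main-est}
\int_0^\infty\|E(t)\|_{H^{3/100}(\T^3)}^2\,dt\le C(\nu_0,M,\mathcal E).
\end{equation}
For every weak solution there is a function $F_\infty=F_\infty(|v|)$, with
$0\le F_\infty\le M$ and $\int F_\infty\,dv=1$, such that, as $t\to\infty$,
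\begin{align}
&f(t)\rightharpoonup F_\infty\quad\text{weakly in }L^p(\T^3\times\R^3),
 &&1\le p<\infty,\label{conv-f}\\
&E(t)\to0\quad\text{strongly in }L^p(\T^3),&&1\le p<15/4.\label{conv-E}
\end{align}
\end{theorem}

The second theorem shows that the field is in general not integrable in time,
however small and smooth the initial perturbation is.

\begin{theorem}\label{thm2}
Let $f_0$ satisfy \eqref{data}. Assume that $f_0$ is continuous near
$\T^3\times\{0\}$ and that $f_0(\cdot,0)$ is not constant. Then, for every weak
solution and every $p>7/2$,
\begin{equation}\label{lower}
\liminf_{\lambda\to0^+}\ \lambda^{2/5}\int_0^\infty e^{-\lambda t}\|E(t)\|_p\,dt>0 .
\end{equation}
In particular,
\[
\int_0^\infty\|E(t)\|_p^{5/3}\,dt=\infty,\qquad
\limsup_{t\to\infty}\,t^{3/5}\|E(t)\|_p>0 .
\]
\end{theorem}

\begin{remark}
Estimate \eqref{main-est} is uniform over all solutions that obey
\eqref{bounds}. For instance, the set of times at which
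$\|E(t)\|_2\geq\varepsilon$ has measure at most $C\varepsilon^{-2}$. The
exponent $3/100$ is chosen for convenience.
\end{remark}

\begin{remark}
The constant $\nu_0$ may be arbitrarily small, whereas for $\nu_0=0$ the waves
of \cite{BGK} violate \eqref{main-est} and \eqref{conv-E}. Theorem \ref{thm1}
rules out all inhomogeneous steady, travelling or time-periodic weak solutions
of \eqref{VPL}.
\end{remark}

\begin{remark}
We do not prove uniqueness of weak solutions or strong convergence of $f(t)$;
both theorems apply to every weak solution. We also do not determine the best
exponent of time integrability. Note that \eqref{main-est} and \eqref{lower}
use different spatial norms. Since $E$ is bounded in $L^{15/4}$, Theorem
\ref{thm2} does show by interpolation that $\|E(t)\|_2$ cannot decay faster than
every power of $t$.
\end{remark}

The new points of the paper can be listed as follows.
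\begin{itemize}
\item[(a)] Convergence to a single steady state is proved for the physical
Coulomb frequency in three dimensions, without smallness, symmetry, regularity
or a stability condition.
\item[(b)] The integrated decay estimate \eqref{main-est} is quantitative, and
it uses no velocity moment beyond the energy.
\item[(c)] The obstruction to fast decay caused by slow electrons is established
for the nonlinear problem with large data.
\end{itemize}

\subsection{The damping mechanism at the formal level}
Suppose that the collisions have already made $f$ isotropic in $v$. Multiplying
\eqref{VPL} by $v/|v|^2$ and integrating in $v$ gives
\[
\nabla\rho=nE,\qquad n:=\int\frac{f}{|v|^2}\,dv\geq0 .
\]
Since $\Div E=\rho-1$, the scalar product with $E$ yields
\begin{equation}\label{screening}
\|\rho-1\|_2^2+\int n|E|^2\,dx=0 .
\end{equation}
This is Debye screening. Its sign does not depend on any monotonicity of $f$ in
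$|v|$, and it involves no linearisation. For a general solution, the same
computation produces a time derivative and error terms that contain the
anisotropic part of $f$. One can thus hope to bound the field by the entropy
production.

The exponent in Theorem \ref{thm2} also has a simple explanation. Electrons of
small speed $r$ diffuse in $x$ with coefficient $r^2/(6\nu)=r^5/(6\nu_0)$. At
time $t$, those with $r\ll t^{-1/5}$ are still close to where they started, and
their total charge is of order $t^{-3/5}$.

\subsection{Difficulties and strategy of the proof}
The errors in \eqref{screening} are too large to be controlled by $D$ both as
$r\to0$ and as $r\to\infty$. We cut the density at a large speed $R$, write
$E=E^\flat+E^\sharp$ for the fields of the electrons below and above the cut,
and proceed in four steps.

\medskip
\noindent\textbf{Step 1: slow electrons.}
A weighted $L^2$ identity bounds the dissipation in $\{r\le\delta\}$, with the
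singular weight $(\delta/r)^{5/2}$, by a constant plus
$C\delta^4\int\|E\|_2^2\,dt$ (Lemma \ref{lem-slow}). The singular term in the
screening identity costs only $\delta^{-2}$, so a factor $\delta^2$ remains.

\medskip
\noindent\textbf{Step 2: the screening estimate.}
A truncated form of \eqref{screening} then controls $E^\flat$ by $E^\sharp$ and
a small multiple of $E$ (Lemma \ref{lem-bulk}). Recovering dissipation from the
time derivative of a cross term is a familiar device in hypocoercivity
\cite{DuanStrain,DMS}, and our multiplier is related to those of the moment
lemmas in \cite{LionsPerthame}. Here the device is applied directly to the
nonlinear equation.

\medskip
\noindent\textbf{Step 3: fast electrons.}
This is the main step. At speed $V$, a direct comparison of the charge with the
dissipation costs $\nu^{-1/2}\sim V^{3/2}$, while the energy bound gains only
$V^{-1}$. We obtain the missing factor from the motion of the particles. For
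each speed $V$ and spatial frequency $K$ we integrate a test function along free
trajectories for a finite time $\tau$, as in physical-space proofs of averaging
lemmas (see \cite{GLPS} for the lemmas and \cite{JabinVega} for such a proof).
A Volterra equation removes the isotropic part of the remainder. What is left is
the angular divergence of a small vector field, and it can be paired with
$\nabla_\omega f$. Long times make this field small but increase the effect of
the force, and there is a choice of $\tau$ for which both effects are summable
(Lemma \ref{lem-fast}).

\medskip
\noindent\textbf{Step 4: conclusion.}
Taking $\delta$ small and $R$ large gives \eqref{main-est}. The right-hand side
of \eqref{drift} is then integrable in time, which determines the limit. Theorem
\ref{thm2} follows by testing the equation with the resolvent of the field-free
operator; \eqref{main-est} makes the most singular force term negligible.

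\subsection{Organization of the paper}
Section \ref{sec2} contains the auxiliary inequalities and a chain rule for weak
solutions. Steps 1--3 and estimate \eqref{main-est} occupy Section \ref{sec3}.
Sections \ref{sec4} and \ref{sec5} prove Theorems \ref{thm1} and \ref{thm2}.

\section{Preliminaries}\label{sec2}
In this section and the next, $f$ is an arbitrary weak solution. We begin with
the consequences of \eqref{bounds}.

\begin{lemma}\label{lem-basic}
For all $t\geq0$,
\begin{equation}\label{basic}
\int r^{-2}f\,dv\lesssim\rho^{1/3},\qquad
\|\rho\|_{5/3}+\|E\|_{W^{1,5/3}}+\|E\|_{15/4}+\|E\|_{H^{7/10}}\lesssim1 .
\end{equation}
If $V>0$, $1<p<\infty$, and $G=G(x,v)$ is supported in $\T^3\times\mathcal S_V$,
then
\begin{equation}\label{holder}
\iint f\,|E|\,|G|\lesssim
V^{-2+2/p}\,\|E\|_p\,\sup_x\|G(x,\cdot)\|_{L^p(\R^3)} .
\end{equation}
\end{lemma}

\begin{proof}
For every $b>0$ we have $\int r^{-2}f\,dv\le4\pi Mb+b^{-2}\rho$ and
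$\rho\le\frac{4\pi}3Mb^3+b^{-2}\int r^2f\,dv$. Optimising in $b$ gives the first
two bounds. Elliptic regularity and Sobolev embedding give those on $E$.
Inequality \eqref{holder} is H\"older's inequality, because $f\le M$ and the mass
of $f$ in $\T^3\times\mathcal S_V$ is at most $\mathcal EV^{-2}$.
\end{proof}

In particular $\int|E|\rho\,dx\lesssim1$. We set
\[
\dd(t,x):=\Big(\int\nu\,|\nabla_\omega f|^2\,dv\Big)^{1/2}.
\]
The Poincar\'e inequality
$\|f-\av f\|_{L^2(\Sp)}\le\|\nabla_\omega f\|_{L^2(\Sp)}$ shows that
\begin{equation}\label{poincare}
\Big|\int fg\,dv\Big|\le\dd\,\|\nu^{-1/2}g\|_{L^2(\R^3)}
\qquad\text{whenever }g=g(v)\text{ and }\av g=0 .
\end{equation}

\begin{lemma}\label{lem-chain}
Let $\beta\in C^2([0,M])$, $h\in C_c^\infty((0,\infty))$ and $T>0$. Then
\begin{equation}\label{chain}
\Big[\iint h(r)\beta(f)\Big]_{t=0}^{t=T}
+\int_0^T\!\!\iint\nu h\,\beta''(f)|\nabla_\omega f|^2\,dt
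=\int_0^T\!\!\iint h'(r)\,E\cdot\omega\,\beta(f)\,dt .
\end{equation}
\end{lemma}

\begin{proof}
Let $\Omega=v\times\nabla_v$. Then
$\nu\Delta_\omega f=\Omega\cdot(\nu\Omega f)$ and $|\Omega f|=|\nabla_\omega f|$.
Denote by a subscript $\epsilon$ the convolution in $(x,v)$ with a mollifier
that is radial in $v$; it commutes with $\Omega$. We use the commutator lemma of
DiPerna and Lions \cite[Lemma II.1]{DiPernaLions}: if
$\mathbf b\in L^1_{\rm loc}W^{1,1}_{\rm loc}$ and $f\in L^\infty$, then
$\mathbf b\cdot\nabla f_\epsilon-(\mathbf b\cdot\nabla f)_\epsilon\to0$ in
$L^1_{\rm loc}$. By \eqref{basic} it applies to $\mathbf b=(v,E)$. Hence, away
from $v=0$,
\[
(\partial_t+v\cdot\nabla_x+E\cdot\nabla_v)f_\epsilon
=\Omega\cdot(\nu\Omega f)_\epsilon+o(1)\quad\text{in }L^1_{\rm loc}.
\]
Multiply by $h\beta'(f_\epsilon)$ and integrate. Since
$\Omega f_\epsilon\to\Omega f$ and $(\nu\Omega f)_\epsilon\to\nu\Omega f$ in
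$L^2_{\rm loc}$, and $f_\epsilon(t)\to f(t)$ in $L^2$ for each $t$, the limit
$\epsilon\to0$ gives \eqref{chain}.
\end{proof}

The next lemma writes a plane wave on the sphere as its mean plus a divergence.
Put $j(y):=y^{-1}\sin y$. For $k\neq0$ and $N\geq1$, let
\[
\mu=\mu_k(\omega):=\frac{k\cdot\omega}{|k|},\qquad
m_k(\omega):=\frac1{N+N^2(1-\mu^2)} .
\]

\begin{lemma}\label{lem-osc}
There is a tangent vector field $w_k(y,\omega)$, smooth in $(y,\omega)$, with
\begin{equation}\label{osc}
\Div_\omega w_k=e^{iy\mu}-j(y),\qquad
|w_k(y,\omega)|^2\lesssim m_k(\omega)\quad\text{for }y\geq N .
\end{equation}
Moreover, for $K\geq1$,
\begin{equation}\label{count}
\int_{\Sp}m_k\,d\omega\lesssim\frac{\log(2N)}{N^2},\qquad
\sup_\omega\sum_{k\in\Lambda_K}m_k(\omega)
\lesssim\frac{K^3\log(2K)}{N^2}+\frac KN .
\end{equation}
\end{lemma}

\begin{proof}
Let $g(y,\mu):=\int_{-1}^\mu(e^{iy\mu'}-j(y))\,d\mu'$. This function vanishes at
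$\mu=\pm1$, and $|g|\lesssim\min(1-\mu^2,y^{-1})$. Hence
$w_k:=g\,(1-\mu^2)^{-1}\nabla_\omega\mu$ is smooth and
$\Div_\omega w_k=\partial_\mu g$. As $|\nabla_\omega\mu|^2=1-\mu^2$, for
$y\geq N$ we get
\[
|w_k|^2\lesssim\min\Big(1-\mu^2,\frac1{N^2(1-\mu^2)}\Big)\lesssim m_k .
\]
The first bound in \eqref{count} follows by integrating in $\mu$. For the second,
note that $(1-\mu^2)^{1/2}=\operatorname{dist}(k,\R\omega)/|k|$. By a volume
comparison, $\Lambda_K$ has $O(Kl^2)$ points within distance $l\geq1$ of the line
$\R\omega$. The points within distance $1$ contribute $O(K/N)$. Those at distance
between $l$ and $2l$ contribute $O(K^3N^{-2})$, for each dyadic $l$ with
$1\le l\le2K$.
\end{proof}

The last lemma is used only for Theorem \ref{thm2}. It is a resolvent bound of
the kind that is standard in enhanced dissipation; see \cite{AO,CDG} for this
operator on the sphere. We include the short proof. Norms in it are those of
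$L^2(\Sp)$.

\begin{lemma}\label{lem-res}
Let $A\geq A_0>0$, $\ell>0$ and $L:=\ell-\Delta_\omega-iA\mu$. For
$u\in H^2(\Sp)$,
\begin{equation}\label{res}
A^{2/3}\|u\|+A^{1/3}\|\nabla_\omega u\|+\|\Delta_\omega u\|
+A\|\mu u\|+\ell\|u\|\le C(A_0)\|Lu\| .
\end{equation}
\end{lemma}

\begin{proof}
Let $g=Lu$. The real part of $\int g\bar u$ gives
$\|\nabla_\omega u\|^2\le\|g\|\|u\|$. For $0<\eta\le1/2$, multiply by
$\bar u\max(-1,\min(1,\mu/\eta))$, integrate and take the imaginary part:
\[
A\eta\int_{|\mu|\geq\eta}|u|^2\,d\omega
\le\big(\|g\|+\eta^{-1}\|\nabla_\omega u\|\big)\|u\| .
\]
The trace inequality on circles of latitude gives
$\int_{|\mu|<\eta}|u|^2\,d\omega\lesssim\eta\|u\|(\|u\|+\|\nabla_\omega u\|)$.
Choose $\eta=cA^{-1/3}$ with $c=c(A_0)$ small. Then
$\|u\|\lesssim A^{-1/3}\|\nabla_\omega u\|+A^{-2/3}\|g\|$. Together with the
first inequality this bounds the first two terms of \eqref{res}. Expanding
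$\|g\|^2$ and integrating the cross term by parts, we find
\[
\ell^2\|u\|^2+\|\Delta_\omega u\|^2+A^2\|\mu u\|^2
\le\|g\|^2+2A\|\nabla_\omega u\|\|u\|\lesssim\|g\|^2 .\qedhere
\]
\end{proof}

\section{\emph{A priori} estimates}\label{sec3}
We first show that every weak solution has integrable entropy production.

\begin{lemma}\label{lem-entropy}
We have $\nabla_\omega f=0$ almost everywhere on $\{f=0\}$. With the integral in
\eqref{def-D} taken over $\{f>0\}$,
\begin{equation}\label{entropy}
\int_0^\infty D\,dt\lesssim1,\qquad \int_0^\infty\|\dd\|_2^2\,dt\lesssim1 .
\end{equation}
\end{lemma}

\begin{proof}
Apply \eqref{chain} with $h=\chi(\epsilon r)(1-\chi(r/\epsilon))$ and
$\beta(s)=(s+\eta)\log(s+\eta)-\eta\log\eta$, where $0<\eta<1$. Since
$|\beta(f)|\le C_\eta f$, the right-hand side is at most
$C_\eta T(\epsilon^2+\epsilon)$, and it vanishes as $\epsilon\to0$. Furthermore
\[
-r^2f-e^{-1-r^2}\le f\log f\le\beta(f)\le(1+\log(M+1))f .
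\]
Thus $\int_0^T\iint\nu|\nabla_\omega f|^2(f+\eta)^{-1}dt\le C$, uniformly in $T$
and $\eta$. Let $\eta\to0$, and note that $\|\dd\|_2^2\le MD$.
\end{proof}

Slow electrons dissipate more than \eqref{entropy} shows. For $0<\delta\le1$ we
define
\[
D_\delta(t):=\iint_{r\le\delta}\nu\,(\delta/r)^{5/2}|\nabla_\omega f|^2 .
\]

\begin{lemma}\label{lem-slow}
For all $T>0$ and $0<\delta\le1$,
\begin{equation}\label{slow}
\int_0^TD_\delta\,dt\lesssim1+\delta^4\|E\|_{L^2_TL^2}^2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $\theta(r)=(\delta/r)^{5/4}\chi(r/\delta)(1-\chi(r/\epsilon))$ with
$0<\epsilon<\delta/2$. Uniformly in $\epsilon$,
\[
\int\theta^2\,dv\lesssim\delta^3,\qquad
\int\nu^{-1}|\theta'|^2\,dv\lesssim\int_0^{2\delta}r^3(\delta/r)^{5/2}\,dr
\lesssim\delta^4 .
\]
Apply \eqref{chain} with $\beta(s)=s^2$ and $h=\theta^2$. Since $\av\omega=0$, we
may replace $f^2$ by $f^2-\av f^2$ on the right-hand side. By the Poincar\'e and
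Young inequalities, its integrand in time is at most
\[
4M\iint\theta|\theta'||E||f-\av f|
\le\iint\nu\theta^2|\nabla_\omega f|^2+C\delta^4\|E\|_2^2 .
\]
The first term is absorbed by the left-hand side of \eqref{chain}, where
$\beta''=2$. Letting $\epsilon\to0$ proves \eqref{slow}.
\end{proof}

We now split the field. Let $R\geq2$ be a power of two and $a(r):=\chi(r/R)$. Set
\[
\rho^\flat:=\int af\,dv,\qquad
\sigma:=\rho^\flat-\int\rho^\flat\,dx,\qquad
E^\flat:=-\nabla(-\Delta)^{-1}\sigma,\qquad E^\sharp:=E-E^\flat .
\]
Then $\Div E^\flat=\sigma$ and
$\|E^\flat\|_6\lesssim\|E^\flat\|_{H^1}\lesssim\|\sigma\|_2$. The following lemma
is the quantitative form of \eqref{screening}.

\begin{lemma}\label{lem-bulk}
There is $R_0=R_0(\nu_0,M,\mathcal E)$ such that, for $R\geq R_0$,
$0<\delta\le1$ and $T>0$,
\begin{equation}\label{bulk}
\|E^\flat\|_{L^2_TH^1}\le C_R\delta^{-1}+C\delta\|E\|_{L^2_TL^2}
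+C\|E^\sharp\|_{L^2_TL^2},
\end{equation}
where $C$ is independent of $R$, $\delta$ and $T$.
\end{lemma}

\begin{proof}
Let $Q:=\omega\otimes\omega-\frac13I$, so that $\av Q=0$. We have
\[
\nabla_v\Big(\frac ar\,\omega\Big)
=\frac13\Big(\frac a{r^2}+\frac{a'}r\Big)I+\Big(\frac{a'}r-\frac{2a}{r^2}\Big)Q .
\]
Introduce the moments
\begin{gather*}
J:=\int f\,\frac ar\,\omega\,dv,\qquad \Pi:=\int f\,aQ\,dv,\qquad
\Gamma:=\int f\Big(\frac{a'}r-\frac{2a}{r^2}\Big)Q\,dv,\\
n:=\int f\Big(\frac a{r^2}+\frac{a'}r\Big)dv,\qquad
\mathcal C:=-\int\nu\,\frac ar\,\nabla_\omega f\,dv .
\end{gather*}
By \eqref{poincare}, \eqref{basic} and $|a'|/r\lesssim\min(r^{-2},R^{-2})$,
\begin{equation}\label{moments}
|J|+|\Pi|+|\Gamma|\le C_R\,\dd,\qquad \|n\|_3\lesssim1,\qquad
n\geq-CR^{-2}\rho .
\end{equation}
To bound $\mathcal C$, we split the integral at $r=\delta$ and use the
Cauchy--Schwarz inequality. Since
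\[
\int_{r\le\delta}\nu r^{-2}(r/\delta)^{5/2}\,dv
+\int_{r\geq\delta}\nu r^{-2}\,dv\lesssim\delta^{-2},
\]
the integral converges absolutely for almost every $(t,x)$, and, uniformly in
$R$,
\begin{equation}\label{Cbound}
\|\mathcal C\|_2\lesssim\delta^{-1}\big(D_\delta^{1/2}+\|\dd\|_2\big).
\end{equation}

Test \eqref{weak} with $a$ and with $ar^{-1}\omega$, each multiplied by
$1-\chi(r/\epsilon)$ and by a smooth function of $(t,x)$. The terms in which
$\nabla_v$ falls on the cutoff are $O(\epsilon)$, and the collision term
converges by dominated convergence. In the limit,
\begin{align}
&\partial_t\rho^\flat+\Div\int f\,av\,dv=E\cdot\int f\,a'\omega\,dv,
\label{eq-rho}\\
&\partial_tJ+\tfrac13\nabla\rho^\flat+\Div\Pi=\tfrac13nE+\Gamma E+\mathcal C .
\label{eq-J}
\end{align}
From \eqref{eq-rho}, \eqref{poincare} and $L^{6/5}\subset H^{-1}$ we get
\begin{equation}\label{Et}
\|\partial_tE^\flat\|_2\le C_R\big(1+\|E\|_3\big)\|\dd\|_2\le C_R\|\dd\|_2 .
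\end{equation}
Thus $E^\flat\in H^1((0,T)\times\T^3)$. Also, $J$ is bounded and
$\partial_tJ\in L^2_TH^{-1}$. We may therefore pair \eqref{eq-J} with $E^\flat$:
\begin{align*}
\tfrac13\|\sigma\|_2^2+\tfrac13\int n|E^\flat|^2dx
&=\frac d{dt}\int J\cdot E^\flat dx-\int J\cdot\partial_tE^\flat dx
 -\int\Pi:\nabla E^\flat dx\\
&\quad-\int\big(\tfrac13nE^\sharp+\Gamma E+\mathcal C\big)\cdot E^\flat dx .
\end{align*}
By \eqref{moments},
\[
\int n|E^\flat|^2dx\geq-CR^{-2}\|\rho\|_{3/2}\|E^\flat\|_6^2
\geq-\tfrac12\|\sigma\|_2^2
\]
if $R_0$ is large. Next,
\[
\Big|\int\big(\tfrac13nE^\sharp+\Gamma E\big)\cdot E^\flat dx\Big|
\le\big(\|n\|_3\|E^\sharp\|_2+\|\Gamma\|_2\|E\|_3\big)\|E^\flat\|_6 .
\]
Using \eqref{moments}, \eqref{Cbound}, \eqref{Et} and Young's inequality, we
arrive at
\[
\tfrac1{12}\|\sigma\|_2^2\le\frac d{dt}\int J\cdot E^\flat dx
+C_R\delta^{-2}\|\dd\|_2^2+C\delta^{-2}D_\delta+C\|E^\sharp\|_2^2 .
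\]
Finally $|\int J\cdot E^\flat dx|\le C_R$. Integration in time, \eqref{entropy}
and \eqref{slow} give \eqref{bulk}.
\end{proof}

It remains to estimate $E^\sharp$. Put $\varphi(y):=\chi(y/2)-\chi(y)$, which is
supported in $[1,4]$. Then
\begin{equation}\label{dyadic}
\rho-\rho^\flat=\sum_{V=R,2R,4R,\dots}\rho_V,\qquad
\rho_V:=\int\varphi(r/V)f\,dv,
\end{equation}
with convergence in $L^1(\T^3)$. From now on
\[
\kappa:=\frac3{100},\qquad \frac1q:=\frac12-\frac\kappa3=\frac{49}{100},
\]
so that $H^\kappa(\T^3)\subset L^q(\T^3)$.

\begin{lemma}\label{lem-fast}
For all $V\geq2$, $K\geq1$ and $T>0$,
\begin{equation}\label{fast}
\|P_K\rho_V\|_{L^2_TL^2}\lesssim V^{-1/200}K^{24/25}\big(1+\|E\|_{L^2_TL^q}\big).
\end{equation}
\end{lemma}

\begin{proof}
By duality it suffices to bound $\mathcal I:=\int_0^T\!\int\rho_V\zeta\,dx\,dt$
for
\[
\zeta=\sum_{k\in\Lambda_K}\zeta_k(t)e^{ik\cdot x},\qquad
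\zeta_k\in C_c^\infty((0,T)),\qquad \sum_k\|\zeta_k\|_{L^2}^2=1 .
\]
All sums over $k$ run over $\Lambda_K$, which has $O(K^3)$ elements. Decimal
exponents below are exact. We choose
\begin{equation}\label{choice}
N:=V^{1.02}K^{0.3}\geq2,\qquad \tau:=\frac N{KV}=V^{0.02}K^{-0.7}.
\end{equation}

\emph{Step 1: construction of the test function.}
Let $b(s):=-\frac d{ds}\chi(s/\tau)$. This is a probability density supported in
$[\tau,2\tau]$, and $b\lesssim\tau^{-1}$. For $t\geq0$ and $r>0$, define
$z_k(t,r)$ by the Volterra equation
\begin{equation}\label{volterra}
z_k(t,r)-\int b(s)\,j(s|k|r)\,z_k(t+s,r)\,ds=\varphi(r/V)\,\zeta_k(t).
\end{equation}
We take the solution given by the Neumann series. It is a finite sum, because
$s\geq\tau$ and $\zeta_k(t)=0$ for $t\geq T$. Hence $z_k$ is smooth, and it
vanishes for $t\geq T$ and for $r\notin[V,4V]$.

The operator $Bg(t):=\int b(s)g(t+s)\,ds$ is a positive contraction of
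$L^2(0,\infty)$. For $r\geq V$ and $s\geq\tau$ we have $s|k|r\geq N$, and so
$|j(s|k|r)|\le1/2$. Therefore $|z_k|\le\mathcal R|\zeta_k|$, where
$\mathcal R:=\sum_{i\geq0}2^{-i}B^i$. Differentiating \eqref{volterra} in $r$ and
using $|yj'(y)|\le2$ gives
$V|\partial_rz_k|\lesssim\mathcal R(|\zeta_k|+B\mathcal R|\zeta_k|)$. So there
are functions $Z_k(t)$, \emph{independent of $r$}, with
\[
|z_k|+V|\partial_rz_k|\le Z_k,\qquad
\|Z_k\|_{L^2(0,\infty)}\lesssim\|\zeta_k\|_{L^2}.
\]
Set $Y_k(t)^2:=\tau^{-1}\int_0^{2\tau}Z_k(t+s)^2\,ds$ and $Y^2:=\sum_kY_k^2$.
Then
\begin{equation}\label{Y}
\|Y\|_{L^2(0,\infty)}\lesssim1,\qquad Y(0)\lesssim\tau^{-1/2}.
\end{equation}
With $w_k$ from Lemma \ref{lem-osc}, define
\begin{align*}
\psi_k(t,v)&:=-\int_0^\infty\chi(s/\tau)\,e^{isk\cdot v}z_k(t+s,r)\,ds,\\
W_k(t,v)&:=\int b(s)\,w_k(s|k|r,\omega)\,z_k(t+s,r)\,ds,
\end{align*}
and $\psi:=\sum_k\psi_ke^{ik\cdot x}$, $W:=\sum_kW_ke^{ik\cdot x}$. An
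integration by parts in $s$, followed by \eqref{osc} and \eqref{volterra}, gives
\[
(\partial_t+ik\cdot v)\psi_k
=z_k(t,r)-\int b(s)e^{isk\cdot v}z_k(t+s,r)\,ds
=\varphi(r/V)\zeta_k-\Div_\omega W_k .
\]
Since $\psi(T)=0$, the weak formulation \eqref{weak} yields
$\mathcal I=\mathcal I_1+\mathcal I_2+\mathcal I_3+\mathcal I_4$, where
\begin{align*}
\mathcal I_1&:=-\int_0^T\!\!\iint f\,E\cdot\nabla_v\psi\,dt,&
\mathcal I_2&:=-\int_0^T\!\!\iint\nabla_\omega f\cdot W\,dt,\\
\mathcal I_3&:=\int_0^T\!\!\iint\nu\,\nabla_\omega f\cdot\nabla_\omega\psi\,dt,&
\mathcal I_4&:=-\iint f_0\,\psi(0).
\end{align*}

\emph{Step 2: bounds on the test function.}
We have
\begin{equation}\label{gradpsi}
\nabla_v\psi_k=-\int_0^\infty\chi(s/\tau)\,e^{is|k|r\mu}
\big(isk\,z_k+\omega\,\partial_rz_k\big)(t+s,r)\,ds,
\end{equation}
and $V^{-1}\le\tau K$. Together with \eqref{osc}, this gives the pointwise bounds
\begin{equation}\label{pointwise}
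|\psi_k|\lesssim\tau Y_k,\qquad |\nabla_v\psi_k|\lesssim\tau^2KY_k,\qquad
|\nabla_\omega\psi_k|\lesssim\tau NY_k,\qquad |W_k|\lesssim m_k^{1/2}Y_k .
\end{equation}
On average over the sphere, $\nabla_v\psi_k$ is smaller. For any function $g$,
Plancherel's theorem in the variable $|k|r\mu$ gives
\[
\int_{\Sp}\Big|\int g(s)e^{is|k|r\mu}\,ds\Big|^2d\omega
\le\frac{4\pi^2}{|k|r}\int|g(s)|^2\,ds .
\]
Applying this to the two terms of \eqref{gradpsi}, we obtain
\[
\int_{\Sp}|\nabla_v\psi_k|^2d\omega
\lesssim\frac{(\tau K)^2\,\tau}{KV}\,Y_k^2=\frac{(\tau^2K)^2}N\,Y_k^2 .
\]
We integrate in $r$, interpolate with \eqref{pointwise}, and sum over $k$ by the
Cauchy--Schwarz inequality. The result is
\begin{equation}\label{Lq}
\sup_x\|\nabla_v\psi(t,x,\cdot)\|_{L^q(\R^3)}
\lesssim\tau^2K^{5/2}\big(V^3/N\big)^{1/q}\,Y(t).
\end{equation}

\emph{Step 3: the force term.}
By \eqref{holder}, \eqref{Lq}, \eqref{Y} and \eqref{choice},
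\[
|\mathcal I_1|\lesssim V^{-2+2/q}\,\tau^2K^{5/2}\big(V^3/N\big)^{1/q}\|E\|_{L^2_TL^q}
=V^{-0.0098}K^{0.953}\,\|E\|_{L^2_TL^q}.
\]

\emph{Step 4: the other terms.}
Write $\|G\|_f:=(\iint f|G|^2)^{1/2}$. Suppose that $G=\sum_kG_k(v)e^{ik\cdot x}$
is supported in $\T^3\times\mathcal S_V$ and that $|G_k|\le g_k(\omega)Y_k$. We
can use either the bound $\mathcal EV^{-2}$ on the mass in $\mathcal S_V$, or
$f\le M$ and Parseval's identity. This gives
\begin{equation}\label{two}
\|G\|_f\lesssim\min\Big(V^{-1}\sup_\omega\Big(\sum_kg_k(\omega)^2\Big)^{1/2},\
V^{3/2}\max_k\|g_k\|_{L^2(\Sp)}\Big)\,Y .
\end{equation}
Put
\[
\Xi:=\min\big(V^{-1}K^{3/2},V^{3/2}\big)
\le\big(V^{-1}K^{3/2}\big)^{4/5}\big(V^{3/2}\big)^{1/5}=V^{-0.5}K^{1.2},
\]
and $\mathcal L:=\log^{1/2}(2KV)$. From \eqref{two}, \eqref{pointwise} and
\eqref{count} we get
\begin{gather*}
\|\psi\|_f\lesssim\tau\,\Xi\,Y,\qquad
\|\nabla_\omega\psi\|_f\lesssim\tau N\,\Xi\,Y,\\
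\|W\|_f\lesssim\big(\Xi N^{-1}\mathcal L+V^{-1}K^{1/2}N^{-1/2}\big)Y .
\end{gather*}
On $\mathcal S_V$, the frequency $\nu$ is comparable to $V^{-3}$. Hence
\[
\Big|\iint\nabla_\omega f\cdot G\Big|\lesssim V^{3/2}D^{1/2}\|G\|_f,\qquad
\Big|\iint fG\Big|\lesssim V^{-1}\|G\|_f .
\]
By \eqref{entropy}, \eqref{Y} and \eqref{choice}, we conclude that
\begin{align*}
|\mathcal I_2|&\lesssim V^{3/2}\Xi N^{-1}\mathcal L+V^{1/2}K^{1/2}N^{-1/2}
\le V^{-0.02}K^{0.9}\mathcal L+V^{-0.01}K^{0.35},\\
|\mathcal I_3|&\lesssim V^{-3/2}\tau N\,\Xi\le V^{-0.96}K^{0.8},\\
|\mathcal I_4|&\lesssim V^{-1}\tau^{1/2}\,\Xi\le V^{-1.49}K^{0.85}.
\end{align*}
These three bounds and the coefficient in Step 3 are all
$O(V^{-0.005}K^{0.96})$. This proves \eqref{fast}.
\end{proof}

Lemmas \ref{lem-bulk} and \ref{lem-fast} combine to give the main estimate.

\begin{proposition}\label{prop-main}
Every weak solution satisfies
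\begin{equation}\label{global}
\int_0^\infty\big(\|E\|_{H^\kappa}^2+D_1\big)\,dt\le C(\nu_0,M,\mathcal E).
\end{equation}
\end{proposition}

\begin{proof}
Fix $T>0$. The number $X:=\|E\|_{L^2_TH^\kappa}$ is finite by \eqref{basic}. We
sum \eqref{fast} over dyadic $V\geq R$ and $K\geq1$. Since
$\kappa-1+\frac{24}{25}=-\frac1{100}$, \eqref{dyadic} gives
\[
\|E^\sharp\|_{L^2_TH^\kappa}
\lesssim\sum_{V,K}K^{\kappa-1}\|P_K\rho_V\|_{L^2_TL^2}
\lesssim R^{-1/200}(1+X).
\]
Adding \eqref{bulk}, we find
\[
X\le C_R\delta^{-1}+C\delta X+CR^{-1/200}(1+X),
\]
with $C$ independent of $R$, $\delta$ and $T$. Fix $\delta$ and $R\geq R_0$ so
that $C\delta+CR^{-1/200}\le\frac12$. Then $X$ is bounded independently of $T$.
The bound on $D_1$ follows from \eqref{slow} with $\delta=1$.
\end{proof}

\section{Proof of Theorem \ref{thm1}}\label{sec4}
Estimate \eqref{main-est} is contained in Proposition \ref{prop-main}. We prove
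the convergence first and the existence afterwards.

\medskip
\noindent\textbf{Convergence.}
Let $g\in C_c^\infty((0,\infty))$. Identity \eqref{drift} holds by \eqref{weak},
and by \eqref{poincare} its right-hand side is at most $C_g\|E\|_2\|\dd\|_2$.
This function is integrable on $(0,\infty)$ by \eqref{entropy} and
\eqref{global}. Therefore
\begin{equation}\label{limit-g}
\lim_{t\to\infty}\iint f(t)\,g(r)\quad\text{exists for every }
g\in C_c^\infty((0,\infty)).
\end{equation}

Let $t_i\to\infty$ and $f_i(t):=f(t_i+t)$ for $0\le t\le1$. For each smooth
$\psi(x,v)$ with compact support away from $v=0$, the functions
$t\mapsto\iint f_i\psi$ are uniformly Lipschitz; to see this, move the angular
derivative onto $\psi$ in \eqref{weak}. By the Arzel\`a--Ascoli theorem, a
subsequence satisfies $f_i(t)\rightharpoonup f_*(t)$ weakly-$*$ in $L^\infty$ for
every $t\in[0,1]$, and $f_*$ is weakly continuous in time. We know that
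\[
\int_{t_i}^{t_i+1}\big(\|\dd\|_2^2+\|E\|_2^2\big)\,dt\to0 .
\]
Hence $f_*$ is isotropic in $v$, and $\partial_tf_*+v\cdot\nabla_xf_*=0$ for
$v\neq0$. The spherical mean of this equation gives $\partial_tf_*=0$. What
remains is $\omega\cdot\nabla_xf_*=0$ for all $\omega$, so that $\nabla_xf_*=0$.
Thus $f_*$ is a function of $|v|$ alone. By \eqref{limit-g}, this function does
not depend on the sequence $(t_i)$. We call it $F_\infty$.

It follows that $f(t)\rightharpoonup F_\infty$ weakly-$*$ in $L^\infty$ as
$t\to\infty$. By \eqref{bounds}, the $L^p$ norm of $f(t)$ on $\{|v|\geq V\}$ tends
to zero as $V\to\infty$, uniformly in $t$, for $1\le p<\infty$. This gives
\eqref{conv-f} and $\int F_\infty\,dv=1$. In particular each Fourier coefficient
of $E(t)$ tends to zero. Since $E(t)$ is bounded in $W^{1,5/3}$, which embeds
compactly in $L^p$ for $p<15/4$, we obtain \eqref{conv-E}.

\medskip
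\noindent\textbf{Existence.}
We use the classical regularisation for Vlasov--Poisson systems \cite{Arsenev}.
Let $\eta_\epsilon$ be an even mollifier on $\T^3$, and let $E[f]$ denote the
field generated by $f$. Choose $0\le f_0^\epsilon\in C_c^\infty$ of unit mass,
with $f_0^\epsilon\le\|f_0\|_{L^\infty}+\epsilon$ and $f_0^\epsilon\to f_0$ in
$L^1((1+|v|^2)dx\,dv)$. In \eqref{VPL}, replace $\nu$ and $E$ by
\[
\nu_\epsilon:=\nu_0(r^2+\epsilon^2)^{-3/2},\qquad
E^\epsilon:=\eta_\epsilon*\eta_\epsilon*E[f^\epsilon].
\]

For a given field $E$, continuous in $t$ and smooth in $x$, the linear equation
is solved by $f(t)=\mathbb E[f_0^\epsilon\circ\Phi_t^{-1}]$. Here $\Phi_t$ is the
flow of the Stratonovich equation
\[
d\mathsf x=\mathsf v\,dt,\qquad
d\mathsf v=E(t,\mathsf x)\,dt
+\sqrt{2\nu_\epsilon(|\mathsf v|)}\ \mathsf v\times\circ\,d\mathsf B,
\]
with $\mathsf B$ a Brownian motion in $\R^3$. The coefficients have bounded
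derivatives of every positive order, so $\Phi_t$ is a flow of diffeomorphisms
whose derivatives have finite moments \cite{Kunita}. It preserves volume, and it
changes $|\mathsf v|$ by at most $\int_0^t\|E\|_\infty\,ds$. Hence $f(t)$ is
smooth, compactly supported and of unit mass, and
$0\le f\le\|f_0^\epsilon\|_{L^\infty}$.

Unit mass bounds all $x$-derivatives of $\eta_\epsilon*\eta_\epsilon*E[f]$ by
constants that depend only on $\epsilon$ and the order. For two fields $E_1,E_2$
with these bounds, Duhamel's formula gives
\[
\|(f_1-f_2)(t)\|_{L^1}\le C_{\epsilon,T}\int_0^t\|E_1-E_2\|_\infty\,ds,
\qquad t\le T .
\]
Picard iteration therefore yields a global solution $f^\epsilon$ of the
regularised system. The quantities
\[
\iint|v|^2f^\epsilon+\|\eta_\epsilon*E[f^\epsilon]\|_2^2,\qquad
\iint(f^\epsilon)^2+2\int_0^t\!\!\iint\nu_\epsilon|\nabla_\omega f^\epsilon|^2\,ds
\]
are constant in time. As in the first part of this section, a subsequence of
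$f^\epsilon(t)$ converges weakly-$*$ for every $t$ to a weakly continuous limit
$f$. This limit satisfies \eqref{bounds} with the stated constants, and
$\nabla_\omega f^\epsilon\rightharpoonup\nabla_\omega f$ in $L^2_{\rm loc}$ away
from $v=0$. By \eqref{basic} and compact embedding, $E^\epsilon(t)\to E[f](t)$ in
$L^2$ for every $t$, with a uniform bound. We can thus pass to the limit in
\eqref{weak}. This completes the proof of Theorem \ref{thm1}.\qed

\section{Proof of Theorem \ref{thm2}}\label{sec5}
Since $\|E\|_p$ increases with $p$, we may assume that $7/2<p\le15/4$. Choose
$k\neq0$ such that
\[
c_k:=\int f_0(x,0)\,e^{ik\cdot x}\,dx\neq0 .
\]
In this section constants may also depend on $k$ and $p$, but not on
$\lambda\in(0,1]$. Let $\psi=\psi_\lambda(v)$ be the solution, on each sphere, of
\begin{equation}\label{resolvent}
(\lambda-ik\cdot v-\nu\Delta_\omega)\psi=1 .
\end{equation}
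It is smooth for $v\neq0$. In the notation of Lemma \ref{lem-res},
\[
\psi=\frac u\nu,\qquad Lu=1,\qquad A=\frac{|k|r^4}{\nu_0},\qquad
\ell=\frac{\lambda r^3}{\nu_0}.
\]

\begin{lemma}\label{lem-psi}
There is $r_0\in(0,1]$ with the following properties. For $r\le r_0$ we have
$\av\psi=(\lambda+\gamma r^5)^{-1}$, where $\gamma=\gamma(\lambda,r)$ tends to
$\gamma_0:=|k|^2/(6\nu_0)$ as $r\to0$, uniformly in $\lambda$, and
\begin{equation}\label{psi-small}
|\av\psi|+r|\partial_r\av\psi|\lesssim\frac1{\lambda+r^5},\qquad
|\psi-\av\psi|+r|\nabla_v(\psi-\av\psi)|\lesssim\frac1r .
\end{equation}
For $r\geq r_0$ we have
\begin{equation}\label{psi-large}
|\psi|\lesssim r,\qquad
\|\nabla_v\psi\|_{L^p(\Sp)}\lesssim r^{\frac43-\frac8{3p}} .
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathbf Pg:=g-\av g$. For small $(A,\ell)$, the operator
$\ell-\Delta_\omega-iA\mathbf P\mu$ is invertible from $H^3(\Sp)$ to $H^1(\Sp)$
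on functions of mean zero. The function
$G:=(\ell-\Delta_\omega-iA\mathbf P\mu)^{-1}\mu$ then depends smoothly on
$(A,\ell)$ with values in $H^3(\Sp)\subset C^1(\Sp)$, and $G=\mu/2$ at
$A=\ell=0$. Splitting $Lu=1$ into its mean and its mean-free part gives
\[
\mathbf Pu=iA\av u\,G,\qquad \big(\ell+A^2\av{\mu G}\big)\av u=1 .
\]
Thus $\gamma=|k|^2\av{\mu G}/\nu_0$ and $\mathbf P\psi=iA\av\psi G$. Since
$\av{\mu^2}=1/3$, and since $r\partial_rG$ is bounded, the assertions for small
$r$ follow.

For $r\geq r_0$ we have $A\geq A_0>0$. Let $u_*:=(\ell+A^{2/3}-iA\mu)^{-1}$ and
$\varpi:=(1+A^{1/3}|\mu|)^{-1}$. Direct differentiation gives
\[
A^{2/3}|u_*|+A^{1/3}|\nabla_\omega u_*|+|\Delta_\omega u_*|\lesssim\varpi,\qquad
L(u-u_*)=A^{2/3}u_*+\Delta_\omega u_* .
\]
As $\|\varpi\|_{L^2(\Sp)}\lesssim A^{-1/6}$, Lemma \ref{lem-res} applied to
$u-u_*$ yields
\[
\|u\|_{L^2}\lesssim A^{-5/6},\qquad \|u\|_{H^1}\lesssim A^{-1/2},\qquad
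\|u\|_{H^2}\lesssim A^{-1/6}.
\]
Next, $L(r\partial_ru)=(4iA\mu-3\ell)u$, and the right-hand side is bounded in
$L^2$ by \eqref{res}. A second application of \eqref{res} gives
$\|r\partial_ru\|_{L^2}\lesssim A^{-2/3}$ and
$\|r\partial_ru\|_{H^1}\lesssim A^{-1/3}$. On $\Sp$ we have the interpolation
inequalities
\[
\|g\|_{L^p}\lesssim\|g\|_{L^2}^{2/p}\|g\|_{H^1}^{1-2/p},\qquad
\|g\|_{L^\infty}\lesssim\|g\|_{L^2}^{1/2}\|g\|_{H^2}^{1/2}.
\]
They show that
\[
\|u\|_{L^\infty}\lesssim A^{-1/2},\qquad
\|u\|_{L^p}+\|\nabla_\omega u\|_{L^p}+\|r\partial_ru\|_{L^p}
\lesssim A^{-\frac16-\frac2{3p}} .
\]
Since $\psi=r^3u/\nu_0$ and $A$ is a multiple of $r^4$, this is
\eqref{psi-large}.
\end{proof}

Use $e^{-\lambda t}e^{ik\cdot x}\psi(v)\chi(\epsilon r)(1-\chi(r/\epsilon))$ as
the test function in \eqref{weak}, and let $\epsilon\to0$ and $T\to\infty$. By
Lemma \ref{lem-psi}, the derivatives of the cutoffs contribute at most
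$C\lambda^{-1}\epsilon^2+C\iint_{r\geq1/\epsilon}f|E|$ at each time, and so they
disappear in the limit. The remaining integrals converge absolutely, by Lemma
\ref{lem-psi} and \eqref{force-large} below. In view of \eqref{resolvent},
\begin{equation}\label{laplace}
\iint f_0\,e^{ik\cdot x}\psi
=\int_0^\infty e^{-\lambda t}\Big(\int\rho\,e^{ik\cdot x}dx
-\iint f\,e^{ik\cdot x}E\cdot\nabla_v\psi\Big)dt .
\end{equation}

On the left-hand side, the region $r\geq r_0$ and the function $\psi-\av\psi$
contribute $O(1)$. In the rest we substitute $r=\lambda^{1/5}y$ and use dominated
convergence. As $\lambda\to0$,
\begin{equation}\label{left}
\lambda^{2/5}\iint f_0\,e^{ik\cdot x}\psi\longrightarrow
4\pi c_k\int_0^\infty\frac{y^2\,dy}{1+\gamma_0y^5}\neq0 .
\end{equation}

On the right-hand side, $|\int\rho\,e^{ik\cdot x}dx|\le|k|\|E\|_1$ by the Poisson
equation. For the force term in $r\geq r_0$, we use \eqref{holder} and
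\eqref{psi-large} on dyadic shells:
\begin{equation}\label{force-large}
\iint_{r\geq r_0}f|E||\nabla_v\psi|
\lesssim\|E\|_p\sum_{V=r_0,2r_0,\dots}V^{-\frac23+\frac7{3p}}\lesssim\|E\|_p,
\end{equation}
because $p>7/2$. In $r\le r_0$, the function $\psi-\av\psi$ contributes at most
$C\|E\|_1$ by \eqref{psi-small}. The only term left contains
$\nabla_v\av\psi=\omega\,\partial_r\av\psi$, which has zero spherical mean. By
the Poincar\'e inequality and \eqref{psi-small}, it is bounded by
\[
C\|E\|_2\,D_1^{1/2}\Big(\int_0^{r_0}\frac{r^{11/2}\,dr}{(\lambda+r^5)^2}\Big)^{1/2}
\lesssim\lambda^{-7/20}\,\|E\|_2\,D_1^{1/2}.
\]
Proposition \ref{prop-main} shows that $\|E\|_2D_1^{1/2}$ is integrable in time.
Inserting these bounds into \eqref{laplace} and using \eqref{left}, we find
$c>0$ such that, for all small $\lambda$,
\[
c\,\lambda^{-2/5}\le C\int_0^\infty e^{-\lambda t}\|E(t)\|_p\,dt+C\lambda^{-7/20}.
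\]
Since $7/20<2/5$, this proves \eqref{lower}.

Finally, $\|E\|_p$ is bounded in time. If it belonged to $L^{5/3}(0,\infty)$,
H\"older's inequality on $(T,\infty)$ with $T$ large would make the integral in
\eqref{lower} of size $o(\lambda^{-2/5})$. The same would be true if
$\|E(t)\|_p=o(t^{-3/5})$. Both possibilities are therefore excluded, and Theorem
\ref{thm2} is proved.\qed

\end{document}
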